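\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dM}{\partial M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
\newcommand{\sI}{\mathsf I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\BH}{\mathcal{BH}}
\newcommand{\Ptt}{\mathbb P^{\mathfrak{tt}}}
\newcommand{\Ptn}{\mathbb P^{\mathfrak{tn}}}
\newcommand{\Pnt}{\mathbb P^{\mathfrak{nt}}}
\newcommand{\Pnn}{\mathbb P^{\mathfrak{nn}}}
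\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\im}{\operatorname{Im}}

\title{Double forms: Exact diagrams and Hodge-like decompositions for arbitrary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupferman and Leder decomposed double forms on a compact Riemannian manifold with boundary into the images of four second-order operators and a biharmonic part, assuming a list of exactness relations. We remove this assumption. For every metric, we correct the four operators by nonlocal terms of order at most one, so that all the exactness relations hold in all bidegrees at once, while the boundary operators and the integration by parts formulas remain unchanged. The decomposition follows in $W^{s,p}$ for all $1<p<\infty$. In dimension at least four the order one cannot be lowered in general, although order zero suffices for the decomposition in any single bidegree. In dimension at least three, and away from the extreme bidegrees, tensorial corrections work only for flat metrics.
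\end{abstract}

\tableofcontents

\section{Introduction}

In incompatible elasticity a body is a Riemannian manifold, which is typically curved and has a boundary. Compatibility conditions for strains and potentials for stresses are expressed by operators of curl-curl and div-div type, whose natural setting, going back to Calabi \cite{Cal61}, is the algebra of double forms. We study the Hodge theory of these operators when nothing is assumed about the metric.

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n$, with possibly empty boundary. Let $\Omega^{k,m}$ be the space of smooth sections of $\Lambda^{k,m}=\Lambda^kT^*M\otimes\Lambda^mT^*M$. We write $d,\delta$ for the covariant exterior derivative and codifferential in the first factor (the form part), and $d_V,\delta_V$ for those in the second (the vector part). The operators in question are
\[
\begin{aligned}
H&=\tfrac12(dd_V+d_Vd), &\qquad H^*&=\tfrac12(\delta\delta_V+\delta_V\delta),\\
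F&=\tfrac12(d\delta_V+\delta_Vd), & F^*&=\tfrac12(\delta d_V+d_V\delta).
\end{aligned}
\]
In \cite{KL21} each of them is given a pair of boundary operators, of orders zero and one. We label these objects by indices $i,j\in\{\pm1,\pm2\}$:
\[
\begin{array}{c|cccc}
j&1&-1&2&-2\\ \hline
A_j&H&H^*&-F&-F^*\\
B_j&(\Ptt,\mathfrak T)&(\Pnn,\mathfrak T^*)&(\Ptn,\mathfrak F)&(\Pnt,\mathfrak F^*)
\end{array}
\]
For pairs of double forms on $\dM$, put $\omega(x,y)=\ip{x_0}{y_1}-\ip{x_1}{y_0}$, where $\ip\cdot\cdot$ is the $L^2$ product. The integration by parts formulas of \cite{KL21} then read\footnote{We use the inward normal. Testing on forms that depend only on the normal variable shows that the boundary term of $F$ then has the overall sign opposite to the one printed in \cite{KL21}. This is the reason for the signs in $A_{\pm2}$, which have no other role.}
\begin{equation}\label{green}
\ip{A_ju}{w}-\ip{u}{A_{-j}w}=\omega(B_ju,B_{-j}w).
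\end{equation}

A \emph{correction of order $\theta\in[0,1]$} is a family $\bA_j=A_j+G_j$, graded like the $A_j$, which satisfies \eqref{green} with the same $B_j$, and for which
\[
G_j:W^{s+\theta,p}\to W^{s,p}\quad\text{is bounded for all real $s\ge1$ and all $1<p<\infty$.}
\]
We write $\bH=\bA_1$, $\bH^*=\bA_{-1}$, $\bF=-\bA_2$ and $\bF^*=-\bA_{-2}$. The correction is \emph{tensorial} if the $G_j$ are bundle maps. It is \emph{exact at $(k,m)$} if the twelve compositions
\begin{equation}\label{exact}
\bA_{-i}\bA_j,\qquad i\ne j,
\end{equation}
that pass through $\Omega^{k,m}$ vanish on all smooth forms, with no boundary conditions imposed.

Kupferman and Leder proved that the double bilaplacian $\sum_jA_jA_{-j}$ is regular elliptic under four sets of boundary conditions, for every metric \cite[Thm.~1.1]{KL21}. Their decomposition theorem \cite[Thm.~1.2]{KL21} is conditional. It assumes a tensorial correction that is exact at $(k,m)$, as is available for flat metrics, and its Sobolev version is proved for $p\ge2$. In \cite{KL22} they treated symmetric $(1,1)$-forms in constant curvature.

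For general metrics the closest results are their theory of elliptic pre-complexes \cite{KL25} and its extension by Leder \cite{Led25}. There a \emph{sequence} of operators is turned into a complex by nonlocal terms, of order zero in \cite{KL25}, and this yields decompositions with three summands, for instance for Bianchi forms. The corrected sequence of \cite{KL25} is a complex, and its formal adjoint is a complex on the kernels of the boundary operators. In \eqref{exact}, by contrast, four arrows meet at each vertex of a two-dimensional diagram, and both a relation and its adjoint must hold without boundary conditions. Our main result is that this can always be arranged.

\begin{theorem}\label{thm:main}
Every compact Riemannian manifold with boundary admits a correction of order one that is exact at all $(k,m)$ simultaneously. It respects transposition:
\[
(\bH\psi^T)^T=\bH\psi,\qquad(\bF\psi^T)^T=\bF^*\psi .
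\]
If $\dM=\emptyset$, the $G_j$ are pseudodifferential operators of order zero. If $g$ is flat, they vanish.
\end{theorem}

Given a correction, set
\[
\cE_j^{k,m}=\Omega^{k,m}\cap\bA_j(\ker B_j),\qquad
\BH^{k,m}=\Omega^{k,m}\cap\ker(\bH,\bH^*,\bF,\bF^*).
\]
For $j=1,-1,2,-2$, the spaces $\cE_j$ are those denoted $\mathcal{EE},\mathcal{CC},\mathcal{EC},\mathcal{CE}$ in \cite{KL21}.

\begin{theorem}\label{thm:dec}
For the correction of Theorem~\ref{thm:main} and every $(k,m)$, there is an $L^2$-orthogonal decomposition
\begin{equation}\label{dec}
\Omega^{k,m}=\cE^{k,m}_1\oplus\cE^{k,m}_{-1}\oplus\cE^{k,m}_2\oplus\cE^{k,m}_{-2}\oplus\BH^{k,m}.
\end{equation}
For every integer $s\ge0$ and every $1<p<\infty$, the space $W^{s,p}\Omega^{k,m}$ is the topological direct sum of the closures of these five spaces. The closure of $\cE_j^{k,m}$ consists of the $(k,m)$-forms $\bA_j\alpha$ with $\alpha\in W^{s+2,p}$ and $B_j\alpha=0$. The potentials of a form $\psi$ can be chosen linearly in $\psi$, with $\|\alpha_j\|_{W^{s+2,p}}\lesssim\|\psi\|_{W^{s,p}}$.
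\end{theorem}

The four boundary-value problems for the corrected bilaplacian also keep their Fredholm and regularity properties (Proposition~\ref{prop:hodge}).

In view of \cite{KL25}, one would hope for Theorem~\ref{thm:main} with order zero. This is false, and the order one is optimal.

\begin{theorem}\label{thm:sharp}
Let $n\ge4$. Suppose that $\dM$ is not flat and has a collar isometric to a product, as for $M=S^{n-1}\times[0,1]$. If $2\le k\le n-2$ and $1\le m\le n-3$, then no correction of order $\theta<1$ is exact at $(k,m)$.
\end{theorem}

If only the decomposition is wanted, and only in one bidegree, then order zero does suffice.

\begin{theorem}\label{thm:zero}
For every $(M,g)$ and every $(k,m)$ there is a correction of order zero, by operators of class zero in Boutet de Monvel's calculus, for which all conclusions of Theorem~\ref{thm:dec} hold in bidegree $(k,m)$.
\end{theorem}

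Finally, the corrections cannot be tensorial.

\begin{theorem}\label{thm:rigid}
Let $n\ge3$ and $1\le k,m\le n-1$. There is a tensorial correction for which the four spaces $\cE_j^{k,m}$ are mutually orthogonal if and only if $g$ is flat.
\end{theorem}

In this range, therefore, the hypothesis of \cite[Thm.~1.2]{KL21} is equivalent to flatness. This does not conflict with \cite{KL22}, where only the symmetrized diagram occurs. We claim no uniqueness for our corrections, and we do not decide whether the order in Theorem~\ref{thm:main} can be lowered when $n\le3$.

The idea of correcting these operators within Boutet de Monvel's calculus, using the fact that their compositions drop two orders, is taken from \cite{KL25}. Earlier results on lifting approximate complexes in that calculus are in \cite{RS82,KTT07}. Lifting idempotents by a contour integral is a standard device, and orthogonal systems of pseudodifferential projections on closed manifolds were studied in \cite{CV22}. Two further steps are needed here: an exactly isotropic correction of the boundary values of the biharmonic part, and a unitary conjugation, outside the calculus, which restores the original boundary operators.

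Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:proj} constructs projections in the interior and on the boundary, and Section~\ref{sec:diagram} proves Theorem~\ref{thm:main}. The decomposition theorems are proved in Section~\ref{sec:dec}, and the two negative results in Section~\ref{sec:obs}. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Unless a bidegree is specified, operators act on $\bigoplus_{k,m}\Omega^{k,m}$. Identities between operators are understood on smooth forms.

\subsection{Boundary operators and the double bilaplacian}

Let $r$ be the distance to $\dM$ and let $\rho\psi=(\psi,\nabla_{\partial_r}\psi)|_{\dM}$. The operators $\Ptt,\Pnt,\Ptn,\Pnn$ are the pullbacks to $\dM$ of $\psi$, $i_{\partial_r}\psi$, $i^V_{\partial_r}\psi$ and $i_{\partial_r}i^V_{\partial_r}\psi$. If $\mathbb P$ is the first component of $B_j$, then the second is $\mathbb P\nabla_{\partial_r}$ plus a first-order tangential differential operator applied to $\psi|_{\dM}$. Hence $(B_j\psi)_j$ and $\rho\psi$ determine each other by a triangular differential substitution, and the four $B_j\psi$ can be prescribed independently. Transposition commutes with $A_{\pm1}$ and $B_{\pm1}$, and exchanges the indices $2$ and $-2$.

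Put
\[
L=\sum_iA_iA_{-i},\qquad \mathfrak L_j=\bigl(L;\ B_i\ (i\ne-j);\ B_jA_{-j}\bigr).
\]
We use the following facts from \cite[Thm.~1.1 and Sec.~5]{KL21}. Each $\mathfrak L_j$ is a regular elliptic boundary-value problem, and its boundary operators are jointly surjective. Under the homogeneous boundary conditions, $L$ is self-adjoint and has a finite-dimensional kernel, on which all $A_i$ vanish. In particular, $\mathfrak L_j$ has index zero. Let $h_j$ be the orthogonal projection onto this kernel and $\cG_j$ the Green operator, so that
\begin{equation}\label{G}
L\cG_j=1-h_j,\qquad B_jA_{-j}\cG_j=0,\qquad A_ih_j=0 .
\end{equation}

\begin{lemma}\label{lem:order}
Let $i\ne j$.
\begin{enumerate}
\item[(a)] The operator $A_{-i}A_j$ has order at most two.
\item[(b)] On $\ker B_j$, the operator $B_{-i}A_j$ agrees with a pair of differential boundary operators of orders at most zero and one.
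\end{enumerate}
The operators in (a) and (b) vanish if $g$ is flat.
\end{lemma}

\begin{proof}
The composition $A_{-i}A_j$ is a parallel bundle map applied to $\nabla^4$. In at least one of the two factors its principal symbol contains $\xi\wedge\xi\wedge{}$ or $i_\xi i_\xi$, so this map annihilates the totally symmetric part of $\nabla^4$. The Ricci identity now gives (a).

If $B_ju=0$, two applications of \eqref{green} give
\[
\omega(B_{-i}A_ju,B_iw)=\ip{A_{-i}A_ju}{w}-\ip{u}{A_{-j}A_iw}.
\]
By (a), the right-hand side is the boundary form of a second-order operator. It pairs $\nabla_{\partial_r}w$ with a tensorial expression in $u$, and $w|_{\dM}$ with a first-order expression in $u$. Prescribing $B_iw$ arbitrarily, with the other boundary data of $w$ equal to zero, we obtain (b).
\end{proof}

\subsection{The calculus of boundary-value problems}

We use Boutet de Monvel's calculus \cite{Bou71,Gru96} and its $L^p$ theory \cite{Gru90}. Let $\cB^{s,p}$ be the space of pairs of double forms on $\dM$ of Besov class $B_{p,p}^{s-1/p}\oplus B_{p,p}^{s-1-1/p}$, so that $B_j:W^{s,p}\to\cB^{s,p}$ for $s\ge2$. We need four families of operators, normalized by the following mapping properties, valid for $s\ge0$ and $1<p<\infty$:
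\begin{itemize}
\item $\sS^\mu$ ($\mu\le0$): sums of a truncated pseudodifferential operator with the transmission property and a singular Green operator of class zero, of order $\mu$, mapping $W^{s,p}\to W^{s-\mu,p}$;
\item $\sT^\mu$: pairs of trace operators of class zero and orders $(\mu,\mu+1)$, mapping $W^{s,p}\to\cB^{s-\mu,p}$;
\item $\sK^\mu$: Poisson operators, mapping $\cB^{s,p}\to W^{s-\mu,p}$;
\item $\Psi^\mu$: $2\times2$ matrices of pseudodifferential operators on $\dM$, whose $(a,b)$ entry has order $\mu+a-b$, mapping $\cB^{s,p}\to\cB^{s-\mu,p}$.
\end{itemize}
The standard rules are as follows. Compositions within these families add the orders. A differential operator of order $\ell$ maps $\sK^\mu$ to $\sK^{\mu+\ell}$, and maps $\sS^\mu$ to $\sS^{\mu+\ell}$ if $\mu+\ell\le0$. A differential boundary operator with at most one normal derivative, composed with an element of $\sS^{-2}$ or with a singular Green operator of class zero, has class zero; thus $B_j\sS^{-2}\subset\sT^{-2}$. The families are asymptotically complete, and $\sS^\mu$ is closed under $L^2$-adjoints. The formulas
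\[
\ip{t^\dagger x}{w}=\omega(x,tw),\qquad \ip{\cK x}{w}=\omega(x,\cK^\dagger w),\qquad \omega(\Sigma x,y)=\omega(x,\Sigma^\dagger y)
\]
define maps $\sT^\mu\to\sK^{\mu+2}$, $\sK^\mu\to\sT^{\mu-2}$ and $\Psi^\mu\to\Psi^\mu$.

By regular ellipticity, $\cG_j\in\sS^{-4}$. The pseudodifferential part of $\cG_j$ is a parametrix of $L$, so $\cG_i-\cG_j$ is a singular Green operator of class zero. We also fix graded operators $\cK_j\in\sK^0$, compatible with transposition, such that $B_j\cK_j=1$ and $B_i\cK_j=0$ for $i\ne j$.

The symbol $\equiv$ denotes equality modulo $\sS^{-2}$, $\sT^{-2}$ or $\Psi^{-2}$, according to the type of the operators.

\begin{lemma}\label{lem:riesz}
Let $S\in\sS^0$ act on $L^2$, or let $S\in\Psi^0$ act on $\cB^{1,2}$, and suppose $S^3\equiv S$. For all but countably many $\e\in(0,\frac12)$, the Riesz projections of $S$ for the circles $|z\mp1|=\e$ exist, belong to the same family as $S$, and are $\equiv\frac12(S^2\pm S)$.
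\end{lemma}

Let $\sI$ be the algebra of operators $V$ such that both $V$ and $V^*$ are bounded $W^{s,p}\to W^{s+1,p}$ for all integers $s\ge0$ and all $1<p<\infty$. It contains $\sS^{-2}$.

\begin{lemma}\label{lem:Y}
For every $T\in\sS^{-2}$ there is $Y\in\sI$, of arbitrarily small norm on $L^2$, with $\rho Y=\rho T$ and $\rho Y^*=0$.
\end{lemma}

\section{Projections}\label{sec:proj}

\subsection{Interior projections}

Put $Q_j=A_{-j}\cG_j\in\sS^{-2}$ and $P_j=A_jQ_j\in\sS^0$. Since $B_jQ_j=0$, formula \eqref{green} gives
\begin{equation}\label{Pstar}
P_j^*=Q_j^*A_{-j}.
\end{equation}

\begin{proposition}\label{prop:Pi}
There are mutually orthogonal, self-adjoint projections $\Pi_j\in\sS^0$, preserving bidegree, with $\Pi_j\equiv P_j\equiv P_j^*$. With $\Pi_0=1-\sum_j\Pi_j$, they satisfy
\begin{enumerate}
\item[(a)] $K_j:=A_{-j}(1-\Pi_j)\in\sS^0$;
\item[(b)] $B_j\Pi_i\in\sT^{-2}$ for $i\ne-j$, $i\ne0$;
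\item[(c)] $b_j:=B_j\Pi_0\in\sT^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{G} and Lemma~\ref{lem:order}(a),
\begin{equation}\label{AP}
A_{-j}(1-P_j)=\sum_{i\ne j}(A_{-j}A_i)A_{-i}\cG_j\in\sS^0 .
\end{equation}
With \eqref{Pstar} this gives $P_j^*\equiv P_j^*P_j$. The right-hand side is self-adjoint, so $P_j^*\equiv P_j\equiv P_j^2$. For $i\ne j$ we likewise have $P_j^*P_i=Q_j^*(A_{-j}A_i)Q_i\equiv0$.

Let $\tilde P_j=\frac12(P_j+P_j^*)$. Apply Lemma~\ref{lem:riesz} to $\tilde P_2-\tilde P_{-2}$, and let $\Pi_{\pm2}$ be the projections about $\pm1$. Put $\Pi'=1-\Pi_2-\Pi_{-2}$, and obtain $\Pi_{\pm1}$ in the same way from $\Pi'(\tilde P_1-\tilde P_{-1})\Pi'$. Both operators are self-adjoint, and the ranges of $\Pi_{\pm1}$ lie in that of $\Pi'$. So the four projections are mutually orthogonal, and $\Pi_j\equiv P_j$.

Now (a) follows from \eqref{AP}. For (b), we have $B_j\Pi_i\equiv B_jA_iQ_i$, and Lemma~\ref{lem:order}(b) applies because $B_iQ_i=0$. Finally,
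\[
\Pi_0\equiv1-\sum_iP_i=h_1+\sum_iA_iA_{-i}(\cG_1-\cG_i).
\]
The right-hand side is a singular Green operator of order and class zero, which proves (c).
\end{proof}

\subsection{Boundary projections}

In the flat case, \eqref{green} shows that $\omega(b_ju,b_{-j}w)=0$. In general this holds only to leading order. The next proposition repairs it.

\begin{proposition}\label{prop:E}
There are $E_j\in\Psi^0$, preserving bidegree, such that
\[
E_jb_j\equiv b_j,\qquad\omega(E_jx,E_{-j}y)=0\quad\text{for all }x,y.
\]
\end{proposition}

\begin{proof}
Put $\cN_j=(1-Q_jA_j)\cK_j\in\sK^0$, so that $B_j\cN_j=1$. We first show that
\begin{equation}\label{geninv}
b_j\cN_jb_j\equiv b_j .
\end{equation}
Write $\cK_jb_j=\Pi_0+X$. Then $X\in\sS^0$ and $B_jX=0$, and
\[
A_j\cN_jb_j=(1-P_j)A_j\Pi_0+(1-P_j)A_jX .
\]
The first term lies in $\sS^0$, since $A_j\Pi_0=K_{-j}\Pi_0$. By \eqref{green}, the second equals $\bigl(A_{-j}(1-P_j^*)\bigr)^*X$, which lies in $\sS^0$ by Proposition~\ref{prop:Pi}. Hence, by \eqref{Pstar},
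\[
\Pi_{-j}\cN_jb_j\equiv Q_{-j}^*A_j\cN_jb_j\equiv0 .
\]
Now insert $1=\Pi_0+\Pi_{-j}+\sum_{i\ne-j}\Pi_i$ after $B_j$ in the identity $b_j=B_j\cN_jb_j$. By the last display and Proposition~\ref{prop:Pi}(b), only the term with $\Pi_0$ survives modulo $\sT^{-2}$. This is \eqref{geninv}.

Thus $e_j=b_j\cN_j\in\Psi^0$ satisfies $e_jb_j\equiv b_j$ and $e_j^2\equiv e_j$. By \eqref{green},
\[
\omega(b_ju,b_{-j}w)=\ip{Zu}{w},\qquad Z=\Pi_0K_{-j}\Pi_0-(\Pi_0K_j\Pi_0)^*\in\sS^0 .
\]
Taking $u=\cN_jx$ and $w=\cN_{-j}y$, we get $e_{-j}^\dagger e_j=-\cN_{-j}^\dagger Z\cN_j\equiv0$.

Set $\Sigma_j=e_j-e_{-j}^\dagger$. If $e,f$ are idempotents with $fe=0$, then $(e-f)^3=e-f$ and $(e-f)e=e$. Therefore
\[
\Sigma_j^3\equiv\Sigma_j,\qquad\Sigma_jb_j\equiv b_j,\qquad\Sigma_{-j}^\dagger=-\Sigma_j .
\]
Let $E_j$ be the Riesz projection of $\Sigma_j$ about $1$, with one radius for all $j$. Lemma~\ref{lem:riesz} gives $E_jb_j\equiv b_j$. The operator $E_{-j}^\dagger$ is the Riesz projection of $\Sigma_j$ about $-1$, so $E_{-j}^\dagger E_j=0$.
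\end{proof}

\section{An exact diagram}\label{sec:diagram}

\subsection{Exactness with modified boundary operators}

Put $\hat b_j=E_jb_j$, and define
\begin{equation}\label{hat}
\hat B_j=B_j\Pi_{-j}+\hat b_j,\qquad
\hat A_j=\Pi_jA_j\Pi_{-j}+\hat b_{-j}^\dagger B_j\Pi_{-j}.
\end{equation}

\begin{proposition}\label{prop:hat}
The operators \eqref{hat} satisfy \eqref{green}, and $\hat A_{-i}\hat A_j=0$ for $i\ne j$. Moreover, $t_j:=\hat B_j-B_j\in\sT^{-2}$, and $\hat A_j-A_j$ is bounded on $W^{s,p}$ for $s\ge2$.
\end{proposition}

\begin{proof}
Since $\hat b_{-j}=\hat b_{-j}\Pi_0$, the range of $\hat b_{-j}^\dagger$ lies in that of $\Pi_0$. Hence $\hat A_j=(\Pi_j+\Pi_0)\hat A_j\Pi_{-j}$, and so $\hat A_{-i}\hat A_j=0$ for $i\ne j$.

By \eqref{green} and the antisymmetry of $\omega$,
\[
\begin{aligned}
\ip{\hat A_ju}{w}-\ip{u}{\hat A_{-j}w}
&=\omega(B_j\Pi_{-j}u,B_{-j}\Pi_jw)+\omega(B_j\Pi_{-j}u,\hat b_{-j}w)+\omega(\hat b_ju,B_{-j}\Pi_jw)\\
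&=\omega(\hat B_ju,\hat B_{-j}w)-\omega(\hat b_ju,\hat b_{-j}w).
\end{aligned}
\]
The last term vanishes by Proposition~\ref{prop:E}.

Next, $t_j=(E_j-1)b_j-\sum_{i\ne-j}B_j\Pi_i$ lies in $\sT^{-2}$ by Propositions~\ref{prop:Pi} and \ref{prop:E}. Finally, apply \eqref{green} with $(1-\Pi_j)w$ in place of $w$. Since $B_{-j}(1-\Pi_j)=\hat b_{-j}-t_{-j}$, we obtain
\[
(1-\Pi_j)A_j=K_j^*+(\hat b_{-j}^\dagger-t_{-j}^\dagger)B_j .
\]
Together with $A_j\Pi_{-j}=A_j-K_{-j}$, this yields
\begin{equation}\label{diff}
\hat A_j-A_j=-K_{-j}-K_j^*\Pi_{-j}+t_{-j}^\dagger B_j\Pi_{-j}.
\end{equation}
As $t_{-j}^\dagger\in\sK^0$, each term is bounded on $W^{s,p}$ for $s\ge2$.
\end{proof}

\subsection{Restoring the boundary operators}

\begin{proposition}\label{prop:U}
Let $T\in\sS^{-2}$ have norm less than one on $L^2$. There is a unitary operator $U$ on $L^2$ with $U-1\in\sI$ and $\rho(1+T)U=\rho$.
\end{proposition}

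\begin{proof}
We first note that if $V\in\sI$, and $f$ is holomorphic near the $L^2$-spectrum of $V$ with $f(0)=0$, then $f(V)\in\sI$. Indeed, $f(V)=q(V)+V^Nf_N(V)V^N$, where $q$ is a polynomial without constant term and $f_N(V)$ is bounded on $L^2$. For given $s,p$ and large $N$, the Sobolev embeddings show that $V^N$ maps $L^p$ to $L^2$ and $L^2$ to $W^{s+1,p}$. The same applies to the adjoint.

Apply Lemma~\ref{lem:Y} to $(1+T)(1+T)^*-1$, with $\|Y\|<1$, and put
\[
W=(1+T)^{-1}(1+Y^*).
\]
Then $W$ is invertible on $L^2$ and $W-1\in\sI$. The two properties of $Y$ give
\[
\rho(1+T)W=\rho,\qquad \rho W^*=\rho(1+Y)(1+T^*)^{-1}=\rho(1+T).
\]
Hence $V=W^*W-1\in\sI$ satisfies $\rho V=0$. Write $(W^*W)^{-1/2}=1+Vf(V)$, with $f$ holomorphic near the spectrum of $V$. The operator $f(V)$ preserves smooth forms, so $\rho(W^*W)^{-1/2}=\rho$. Thus $U=W(W^*W)^{-1/2}$ has the required properties.
\end{proof}

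\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be a compactly supported cutoff equal to one near $0$, and put
\[
T=\phi(r/\e)\sum_j\cK_jt_j\in\sS^{-2}.
\]
Then $\hat B_j=B_j(1+T)$. The sum is compact on $L^2$ and $\phi(r/\e)\to0$ strongly, so $\|T\|<1$ for small $\e$. Proposition~\ref{prop:U}, applied in each bidegree, gives a unitary operator $U=1+V$ with $V\in\sI$ and $\hat B_jU=B_j$. Define
\[
\bA_j=U^*\hat A_jU .
\]
By Proposition~\ref{prop:hat}, these operators are exact in every bidegree and satisfy \eqref{green} with the original $B_j$. Moreover,
\[
\bA_j-A_j=U^*(\hat A_j-A_j)U+V^*A_jU+A_jV .
\]
Each term maps $W^{s+1,p}$ to $W^{s,p}$ for integers $s\ge1$, and by interpolation for real $s\ge1$.

The constructions of $\Pi_j$, $E_j$ and $T$ are equivariant under transposition. In the proof of Proposition~\ref{prop:U}, we may average $Y$ with its conjugate by transposition. Then $U$ commutes with transposition, and the $\bA_j$ inherit the symmetries of the $A_j$.

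If $\dM=\emptyset$, then $U=1$, and \eqref{diff} is pseudodifferential of order zero. If $g$ is flat, the operators in Lemma~\ref{lem:order} vanish, and every congruence in Section~\ref{sec:proj} is an equality. Then $K_j=0$ and $t_j=0$, so we can take $U=1$, and \eqref{diff} vanishes.
\end{proof}

\section{Bilaplacian decomposition}\label{sec:dec}

\subsection{All bidegrees}

Theorem~\ref{thm:dec} follows from Theorem~\ref{thm:main} and the next proposition. The proof of its second part follows \cite[Sec.~7]{KL21}.

\begin{proposition}\label{prop:hodge}
Let $\bA_j$ be any correction of order one, and let $\bL=\sum_i\bA_i\bA_{-i}$.
\begin{enumerate}
\item[(a)] For every integer $s\ge0$ and $1<p<\infty$, the operator
\[
\bigl(\bL;\ B_i\ (i\ne-j);\ B_j\bA_{-j}\bigr):W^{s+4,p}\to W^{s,p}\oplus(\cB^{s+4,p})^3\oplus\cB^{s+2,p}
\]
is Fredholm of index zero. A solution in $W^{4,p}$ with data in this target space lies in $W^{s+4,p}$. The kernel consists of the smooth forms annihilated by all $\bA_i$ and by the $B_i$ with $i\ne-j$.
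\item[(b)] If the correction is exact at $(k,m)$, the conclusions of Theorem~\ref{thm:dec} hold in bidegree $(k,m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The difference $\bL-L$ maps $W^{s+4,p}$ to $W^{s+1,p}$, and $B_jG_{-j}$ maps $W^{s+4,p}$ to $\cB^{s+3,p}$. So the operator in (a) is a compact perturbation of $\mathfrak L_j$, and regularity follows by gaining one derivative at a time. Under the homogeneous boundary conditions, \eqref{green} gives
\[
\ip{\bL\psi}{\psi}=\sum_i\|\bA_i\psi\|^2,
\]
which identifies the kernel. This proves (a).

Let $\mathbf h_j$ be the orthogonal projection onto that kernel. Replacing $\bL$ by $\bL+\mathbf h_j$ makes the problem injective, hence bijective. Let $\mathbf G_j:W^{s,p}\to W^{s+4,p}$ be its solution operator for zero boundary data.

By \eqref{green}, a smooth $(k,m)$-form is orthogonal to $\cE_j^{k,m}$ if and only if $\bA_{-j}$ annihilates it. By exactness, the five spaces in \eqref{dec} are therefore mutually orthogonal. For $\psi\in\Omega^{k,m}$, put $\alpha_j=\bA_{-j}\mathbf G_j\psi$. Then $B_j\alpha_j=0$, and
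\[
\psi-\bA_j\alpha_j=\sum_{i\ne j}\bA_i\bA_{-i}\mathbf G_j\psi+\mathbf h_j\mathbf G_j\psi
\]
is annihilated by $\bA_{-j}$. It follows that $\psi-\sum_j\bA_j\alpha_j\in\BH^{k,m}$, which proves \eqref{dec}.

The maps $\psi\mapsto\alpha_j$ are bounded $W^{s,p}\to W^{s+2,p}$. So the five projections extend to complementary bounded projections on $W^{s,p}\Omega^{k,m}$, whose ranges are the closures of the summands. The description of these closures follows because smooth forms are dense in $W^{s+2,p}\cap\ker B_j$, as one sees by applying $1-\cK_jB_j$ to smooth approximations.
\end{proof}

For $k=m$, transposition preserves $\cE_{\pm1}$ and $\BH$, and exchanges $\cE_2$ and $\cE_{-2}$. Thus \eqref{dec} also restricts to a four-term decomposition of symmetric forms, for every metric.

\subsection{A single bidegree}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We change only the eight arrows that start or end at $\Omega^{k,m}$. On the outgoing arrows put $\bA_{-j}=A_{-j}-K_j=A_{-j}\Pi_j$, and on the incoming ones put $\bA_j=A_j-K_j^*$. This is a correction by elements of $\sS^0$.

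By \eqref{green}, $\bA_j=\Pi_jA_j$ on $\ker B_j$. So $\cE_j^{k,m}\subset\im\Pi_j$, and these four spaces are mutually orthogonal. Furthermore,
\[
\bA_jQ_j\Pi_j=\Pi_j+T_j,\qquad T_j=\Pi_j(P_j-\Pi_j)\Pi_j\in\sS^{-2}.
\]
On $\im\Pi_j$, the operator $1+T_j$ is Fredholm in every $W^{s,p}$, with smooth kernel and cokernel that do not depend on $s,p$. Let $Z_j=\ker(1+T_j^*)$, a finite-dimensional subspace of $\im\Pi_j$. In bidegree $(k,m)$ we obtain
\[
\cE_j^{k,m}=(\im\Pi_j\cap Z_j^\perp)\oplus(Z_j\cap\cE_j^{k,m}).
\]
Hence the orthogonal projection onto $\cE_j^{k,m}$ differs from $\Pi_j$ by a smoothing operator of finite rank. On the first summand, potentials are given by $Q_j$ composed with a generalized inverse of $1+T_j$. On the second we choose smooth potentials for a basis. This gives bounded maps $\psi\mapsto\alpha_j$ from $W^{s,p}$ to $W^{s+2,p}\cap\ker B_j$.

The remainder $\psi-\sum_j\bA_j\alpha_j$ is orthogonal to every $\cE_j^{k,m}$, so it lies in $\BH^{k,m}$. The Sobolev statements follow as in Proposition~\ref{prop:hodge}.
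\end{proof}

\section{Obstructions}\label{sec:obs}

Let $\vt^a$ be an orthonormal coframe. We write $\vt^I$ for wedge products, and juxtapose indices to denote disjoint unions. For a covector $\xi$, the operator $\xi^T\wedge{}$ acts on the vector part. The operator $\varrho=dd$ is tensorial: it equals $\sum_{a<b}\vt^a\wedge\vt^b\wedge R_{ab}$, with the curvature $R_{ab}$ acting as a derivation on the vector part. Hence, for distinct $a,b\notin I\cup J$,
\begin{equation}\label{sec}
\bigl(\varrho(\vt^I\otimes\vt^{Jb}),\ \vt^{Iab}\otimes\vt^{Ja}\bigr)_g=\pm\sec_{ab},
\end{equation}
where $\sec_{ab}$ is the sectional curvature of the $(a,b)$-plane. The commutators $[d,d_V]$ and $[d,\delta_V]$ are tensorial as well.

\subsection{Corrections of order less than one}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A subscript $0$ marks operators on $\dM$. In the product collar, the definitions give
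\begin{equation}\label{prod}
\Ptt H=H_0\Ptt,\qquad \Ptt F=F_0\Ptt-d_0\Ptn\partial_r,\qquad
\mathfrak F=\Ptn\partial_r-d_0\Pnn-\delta_{V,0}\Ptt .
\end{equation}
Suppose that a correction of order $\theta<1$ is exact at $(k,m)$. Write $\bF=F+G$ and $\bF^*=F^*+G'$. By \eqref{green}, $\ip{Gu}{w}=\ip{u}{G'w}$ for all smooth $u,w$. Below, $u\in\Omega^{k-1,m+1}$, and $\|\cdot\|_s$ is the $W^{s,2}$ norm.

\emph{Step 1: if $B_2u=0$, then $B_1\bF u=0$.} We have $\ip{\bF u}{\bH^*w}=\ip{u}{\bF^*\bH^*w}=0$ for all $w$. Since $\bH\bF u=0$, formula \eqref{green} gives $\omega(B_1\bF u,B_{-1}w)=0$, and $B_{-1}w$ is arbitrary.

\emph{Step 2: if $\Ptn u=0$, then $\Ptt\bF u=-d_0\mathfrak Fu$.} By Step 1, both sides depend only on $B_2u$, so we may assume $u|_{\dM}=0$. By \eqref{prod}, we must then show that $\Ptt Gu=0$.

By Step 1 and \eqref{prod}, $\Ptt Gu$ depends only on $\mu=\partial_ru|_{\dM}$. Choose $\zeta,\phi\in C_c^\infty([0,1))$ with $\zeta(\sigma)=\sigma$ near $0$, $\int\zeta=0$ and $\int\phi=1$. For a double form $\nu$ on $\dM$, put
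\[
u_\e=\e\,\zeta(r/\e)\mu,\qquad w_\e=\e^{-1}\phi(r/\e)\nu .
\]
Then $\Ptt Gu_\e=\Ptt Gu$, and
\[
\|Gu_\e\|_1\lesssim\|u_\e\|_{1+\theta}\lesssim\e^{1/2-\theta},\qquad
\|G'w_\e\|_1\lesssim\|w_\e\|_{1+\theta}\lesssim\e^{-3/2-\theta}.
\]
Forms in $W^{1,2}$ are $\frac12$-H\"older continuous in $r$, with values in $L^2(\dM)$. Using the two moment conditions, we get
\[
\ip{Gu_\e}{w_\e}=\ip{\Ptt Gu}{\nu}+O(\e^{1-\theta}),\qquad
|\ip{u_\e}{G'w_\e}|\lesssim\e^{5/2}\|G'w_\e\|_1\lesssim\e^{1-\theta}.
\]
The two pairings are equal. Letting $\e\to0$ proves the claim.

\emph{Step 3.} We complexify. Let $\beta_\lambda=e^{\sqrt{-1}\lambda\varphi}\beta$, where $\beta\in\Omega^{k-2,m+1}(\dM)$ and $\varphi$ is a real function on $\dM$ with $d\varphi\neq0$ on the support of $\beta$. With a cutoff $\chi$ equal to one near $0$, put
\[
v=\chi(\lambda r)\beta_\lambda,\qquad u=dv,\qquad\eta=\bF u .
\]
Then $\|v\|_s\lesssim\lambda^{s-1/2}$. The operator $Fd=\delta_V\varrho+\frac12[d,\delta_V]d$ has order one, so
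\[
\|\eta\|_{1+\theta}\lesssim\|v\|_{2+2\theta}\lesssim\lambda^{3/2+2\theta}.
\]
Near $\dM$ we have $u=d_0\beta_\lambda$. Thus Step 2 and \eqref{prod} give $\Ptt\eta=d_0\delta_{V,0}d_0\beta_\lambda$. Since $\bH\eta=0$, we have $H_0\Ptt\eta=-\Ptt G_1\eta$, and the trace theorem yields
\[
\|H_0d_0\delta_{V,0}d_0\beta_\lambda\|_{W^{1/2,2}(\dM)}\lesssim\lambda^{3/2+2\theta}=o(\lambda^{7/2}).
\]
Now $d_0\delta_{V,0}d_0=\varrho_0\delta_{V,0}+d_0[\delta_{V,0},d_0]$. So the operator on the left has order at most three, with third-order symbol a nonzero constant multiple of $\xi\wedge\xi^T\wedge\varrho_0\,i^V_\xi$. The estimate forces this symbol to vanish.

In a coframe of $\dM$, take distinct indices $a,b,c$, and sets $I,J$ avoiding them, with $|I|=k-2$ and $|J|=m-1$. This is possible by the bounds on $k,m$. Apply the symbol at $\xi=\vt^c$ to $\vt^I\otimes\vt^{Jbc}$. By \eqref{sec}, the coefficient of $\vt^{Iabc}\otimes\vt^{Jac}$ is $\pm\sec_{ab}$. Hence $\dM$ is flat, a contradiction.
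\end{proof}

\subsection{Tensorial corrections}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For flat $g$, the zero correction works. Conversely, assume orthogonality. Testing with forms supported in the interior shows that the correction is exact at $(k,m)$. This condition is local, and it is invariant under transposition and under the Hodge stars $\star,\star_V$ of the two factors, which permute the $A_j$ up to signs. We may thus replace $(k,m)$ by $(m,k)$, $(n-k,m)$ or $(k,n-m)$. Three cases remain:
\begin{enumerate}
\item[(i)] $3\le k\le n-1$ and $2\le m\le n-2$;
\item[(ii)] $k=m=1$;
\item[(iii)] $n=4$ and $k=m=2$.
\end{enumerate}

For $\xi\ne0$, the ranges of the four symbols $\sigma(A_j)(\xi)$ split $\Lambda^{k,m}$ orthogonally, according to whether each factor is divisible by $\xi$ or annihilated by $i_\xi$. Exactness therefore has the following consequence:
\begin{quote}
$(*)$ If $D$ is a differential operator and $\bA_jD$ maps into $\Omega^{k,m}$ and has order at most one, then its first-order symbol at $\xi$ takes values in the range of $\sigma(A_j)(\xi)$.
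\end{quote}
On $\Omega^{k-1,m-1}$, write $\bH=d_Vd+X$ with $X$ tensorial. Then $\bH d=d_V\varrho+Xd$, and $(*)$ gives
\begin{equation}\label{star}
\Phi(\xi)v:=\xi^T\wedge\varrho v+X(\xi\wedge v)\ \in\ \xi\wedge\xi^T\wedge\Lambda^{k-1,m-1}\qquad(v\in\Lambda^{k-2,m-1}).
\end{equation}

\emph{Case (i).} Take distinct indices $a,b,c,l$. Choose $I\ni l$ with $|I|=k-2$, avoiding $a,b,c$, and $J$ with $|J|=m-2$, avoiding all four. Let $x$ be the coefficient of $\vt^{Iab}\otimes\vt^{Jac}$ in $X(\vt^{Ic}\otimes\vt^{Jb})$. Since $l\notin Jac$, relation \eqref{star} with $\xi=\vt^l$ gives $x=0$. Since $c\notin Iab$, the same relation with $\xi=\vt^c$, together with \eqref{sec}, gives $x=\pm\sec_{ab}$. So $g$ is flat.

For the other two cases we need a form of the classical observation behind Calabi's complex (cf.\ \cite{Cal61,KL22}). On symmetric $(1,1)$-forms, $H$ is a nonzero multiple of the linearization of $g\mapsto\Rm_g$, up to a tensorial term. Hence, for a vector field $\mathcal X$,
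\[
\bH\mathcal L_{\mathcal X}g=c_0\,\mathcal L_{\mathcal X}\Rm+(\text{a bundle map applied to }\mathcal L_{\mathcal X}g),\qquad c_0\ne0 .
\]
The first-order part is a linear function $\ell$ of $\nabla\mathcal X$. On antisymmetric tensors, $\ell$ is a nonzero multiple of the action of $\mathfrak{so}(n)$ on $\Rm$. Consequently:
\begin{quote}
$(**)$ If $\ell(\xi\otimes v)=0$ whenever $\xi\perp v$, then $\Rm$ is invariant under $SO(n)$ at each point. By Schur's lemma, $g$ has locally constant sectional curvature.
\end{quote}

\emph{Case (ii).} On $\Omega^{0,2}$, write $\bF=d\delta_V+S$. As $\delta_V\delta_V=0$ on $\Omega^{0,3}$, statement $(*)$ gives $S(i_\xi^V\gamma)\in\xi\otimes\xi^\perp$ for every $\gamma\in\Lambda^{0,3}$. If $n\ge4$, each decomposable $2$-form can be written as $i_\xi^V\gamma$ for two independent covectors $\xi$, so $S=0$. If $n=3$, then $S(\star\xi)=\xi\otimes q(\xi)$ with $q(\xi)\perp\xi$. Linearity forces $q$ to be constant, so again $S=0$. In the same way, $\bF^*=d_V\delta$ on $\Omega^{2,0}$.

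The images of $\bF$ and $\bF^*$ thus consist of the forms $\nabla\alpha$ and $(\nabla\alpha)^T$, where $\alpha$ is a coexact $1$-form. For potentials supported in the interior, orthogonality and the Bochner formula give
\[
0=\ip{\nabla\alpha}{(\nabla\alpha)^T}=-\int_M\Ric(\alpha,\alpha).
\]
Taking highly oscillatory potentials, we get $\Ric=0$. Also, $\bH$ annihilates $\nabla\alpha+(\nabla\alpha)^T=\mathcal L_{\alpha^\sharp}g$ for all coexact $\alpha$. Passing to symbols gives the hypothesis of $(**)$. A Ricci-flat metric of constant curvature is flat.

\emph{Case (iii).} For fixed $v\in\Lambda^{0,1}$, the form $\Phi(\xi)v\in\Lambda^{2,2}$ is linear in $\xi$ and annihilated by $\xi\wedge{}$. By exactness of the Koszul complex, it equals $\xi\wedge\Theta$ for a fixed $\Theta\in\Lambda^{1,2}$. By \eqref{star}, $\xi\wedge\xi^T\wedge\Theta=0$ for all $\xi$. Each basis element of $\Lambda^{1,2}$ omits one of the four indices, and taking that index for $\xi$ shows that $\Theta=0$.

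So $\Phi=0$. This means that $\bH d$ has order zero on $\Omega^{0,1}$, and it determines $X$ from the curvature. By transposition, $\bH d_V$ has order zero on $\Omega^{1,0}$. Hence $\ell=0$, and by $(**)$ the curvature is locally a constant $\kappa$.

Since $X$ is determined by the curvature, the bundle map $\bH-H$ on $\Lambda^{1,1}$ is parallel and $O(4)$-equivariant. So for a constant $\lambda$,
\[
\bH(fg)=g\wedge h,\qquad h=\operatorname{Hess}f+\lambda fg .
\]
The same uniqueness applies to the conjugate by $\star\star_V$ of $\bH^*:\Omega^{3,3}\to\Omega^{2,2}$, which must therefore be $\pm\bH$. Hence $g\wedge h$ is orthogonal to $\star\star_V(g\wedge h)$ for $f$ of small support in the interior. By the Bochner formula, this says that
\[
0=\int_M\bigl((\operatorname{tr}h)^2-|h|^2\bigr)=\int_M\bigl((3\kappa-6\lambda)|df|^2+12\lambda^2f^2\bigr).
\]
Oscillatory $f$ give $\kappa=2\lambda$, and then $\lambda=0$. So $g$ is flat.
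\end{proof}

\appendix
\section{Proofs of technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:riesz}]
In the case of $\Psi^0$, conjugation by order reductions brings us to ordinary operators of order zero on $L^2(\dM)$, so both cases can be treated together. The operator $R=S^3-S$ is compact. With $q=z^3-z$,
\[
(z-S)^{-1}=(z^2+zS+S^2-1)(q-R)^{-1}.
\]
Hence all but countably many of the circles avoid the spectrum of $S$ and the points where $q-R$ is not invertible. Substitute
\[
(q-R)^{-1}=\sum_{a<2N}q^{-a-1}R^a+q^{-2N}R^N(q-R)^{-1}R^N
\]
and integrate. The Riesz projection becomes
\[
\sum_{a<2N}p_a(S)R^a+R^NX_NR^N .
\]
Here the $p_a$ are polynomials independent of $N$, with $p_0(S)=\frac12(S^2\pm S)$, and $X_N$ is bounded on $L^2$. For any given $\nu$, the kernel of $R^N$ is $C^\nu$ up to the boundary once $N$ is large, and then so is the kernel of the last term. Thus the projection differs from an asymptotic sum of $\sum_ap_a(S)R^a$ by an operator with smooth kernel.
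\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
In a collar $[0,r_0)\times\dM$, trivialize the bundle by parallel transport along the normals. We regard forms as functions of the normal variable, with values in sections over $\dM$. Adjoints may be taken with respect to the product measure, since conjugation by a smooth positive function affects neither $\sI$ nor the condition $\rho Y^*=0$.

By the symbol-kernel estimates that define trace operators of class zero, the two components of $\rho T\in\sT^{-2}$ have the form
\[
u\mapsto\int_0^{r_0}k_l(y)u(y)\,dy+t'_lu,\qquad l=0,1.
\]
Here $t'_l$ has a smooth kernel vanishing near $\dM$, the operator $k_l(y)$ vanishes for $y\ge r_0/2$, and $y^a\partial_y^bk_l(y)$ is a bounded family of pseudodifferential operators on $\dM$ of order $l-1-a+b$. With a cutoff $\phi$ equal to one near $0$, the smoothing operator $\phi(r/\e)(t_0'+rt_1')$ accounts for the $t_l'$. Its norm is $O(\e^{1/2})$, and its adjoint has range vanishing near $\dM$. So we may assume $t_l'=0$.

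Call a family $k(y)$ \emph{admissible} if $\partial_y^bk$ is bounded in order $b$ for every $b\ge0$. By the Leibniz rule and the $L^p$-boundedness of pseudodifferential operators, such a family acts boundedly on $W^{s,p}$ for integers $s\ge0$. The families $k_0$, $k_1$, $yk_1$, $\partial_yk_0$, $\partial_y(yk_1)$ and their adjoints are admissible.

Choose $\chi\in C_c^\infty([0,1))$, equal to one near $0$, with
\begin{equation}\label{mom}
\int_0^\infty\chi(\sigma)\,d\sigma=0,\qquad\int_0^\infty\chi'(\sigma)\,\frac{d\sigma}\sigma=0 .
\end{equation}
These two independent linear conditions can be met by adding bump functions. Put $I_\chi f(x)=\int\chi(x/y)f(y)\,dy$ and $\tilde\chi(\sigma)=\sigma\chi(\sigma)$, and define
\[
Y=I_\chi k_0+xI_\chi k_1,\qquad\text{so that}\qquad Y^*=k_0^*I_\chi^*+(yk_1)^*I_{\tilde\chi}^* .
\]
A change of variables gives
\begin{gather*}
\partial_xI_\chi f(x)=\int\chi'(\sigma)f(x/\sigma)\,\frac{d\sigma}{\sigma},\\
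I_\chi^*w(y)=y\int\chi(\sigma)w(\sigma y)\,d\sigma,\qquad
\partial_yI^*_\chi w(y)=-\int\sigma\chi'(\sigma)w(\sigma y)\,d\sigma .
\end{gather*}
The last two formulas also hold for $\tilde\chi$. These averages of dilations are bounded on $W^{s,p}$: the support of $\chi'$ is compact in $(0,\infty)$, and $w\mapsto w(\sigma\,\cdot)$ has norm $O(\sigma^{-1/p})$ for $\sigma\le1$. The operator $I_\chi$ is bounded on $W^{s,p}$ too, since its kernel is bounded and it commutes with tangential derivatives. By admissibility, $\partial_xY$ and $\partial_yY^*$ are bounded on $W^{s,p}$.

The kernel $\chi(x/y)\bigl(k_0(y)+xk_1(y)\bigr)$ of $Y$ is supported where $x\le y$, so it is a bounded family of operators of order $-1$ on $\dM$. Hence $Y$ and $Y^*$ also gain one tangential derivative in $L^p$. Together with the previous paragraph, this shows that $Y\in\sI$.

For smooth $f$ we have $I_\chi f(0)=\int f$, and $\partial_xI_\chi f(0)=0$ by \eqref{mom}. Therefore $\rho Y=\rho T$. For smooth $w$, \eqref{mom} gives $I_\chi^*w=O(y^2)$, and clearly $yI_{\tilde\chi}^*w=O(y^2)$. Therefore $\rho Y^*=0$.

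Finally, \eqref{mom} is preserved when $\chi$ is replaced by $\chi(\cdot/\e)$. The kernel of $Y$ then remains uniformly bounded on $L^2(\dM)$ and is supported where $x\le\e r_0$. So the norm of $Y$ on $L^2$ is $O(\e^{1/2})$.
\end{proof}

\end{document}
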